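\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\zp{\mathbb{Z}_p}
\def\ve{\varepsilon}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Product sets of critical size as additive bases in fields of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Throughout, $p$ is an odd prime and $\zp$ is the field with $p$ elements. For $X\subset\zp$ we write $kX$ for the set of sums and $X^k$ for the set of products of $k$ elements of $X$, with $X^0=\{1\}$. The dilate $\{\lambda x:x\in X\}$ is denoted by $\lambda*X$, and $\|x\|$ is the distance from $x/p$ to the nearest integer. We ask for which $N$ the size of a set $A\subset\zp$ alone guarantees that
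\begin{equation}\label{basis}
NA^n=\zp.
\end{equation}
Intervals show that $N$ cannot stay bounded if $|A|=o(p^{1/n})$, so the critical size is $p^{1/n}$.

For $n=1$ the answer comes from the Cauchy--Davenport inequality
\begin{equation}\label{CD}
|NX|\geq\min(N(|X|-1)+1,p).
\end{equation}
For $n=2$, Glibichuk and Konyagin \cite{GK}, building on \cite{Gl}, proved \eqref{basis} with $N=16$ when $|A|>\sqrt p$. Glibichuk and Rudnev \cite{GR} replaced $16$ by $10$.

For general $n$, the main theorem of \cite{GK} gives \eqref{basis} under the conditions
\begin{equation}\label{GKbound}
|A|>p^{1/(n-\ve)},\qquad N\geq C4^n\log(2+1/\ve).
\end{equation}
Whether $\ve$ can be removed for $n>2$ was left open there. Bourgain \cite{Bou} later obtained estimates of multilinear exponential sums, which also need $|A|^n$ to exceed $p$ by a power. The method of \cite{GK} was adapted to arbitrary finite fields in \cite{Gl2} and made explicit for multiplicative subgroups in \cite{CP,CC}. For arbitrary subsets of $\zp$ and large $n$ we know of no improvement of \eqref{GKbound}. Our first theorem removes $\ve$.

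\begin{theorem}\label{th1}
There is an absolute constant $C$ such that
$$|NA^n|\geq\min(|A|^n,p)$$
for all $n\geq1$, $A\subset\zp$ and $N\geq C4^n$. In particular, \eqref{basis} holds whenever $|A|\geq p^{1/n}$ and $N\geq C4^n$.
\end{theorem}

Two examples limit what can replace $4^n$. If $A=\{-1,0,1\}$ and $p$ is the largest prime not exceeding $3^n$, then \eqref{basis} requires $N\geq(p-1)/2=(1/2+o(1))3^n$. If $A=\{-h,\dots,h\}$, $n\geq2$ and $|A|^n/2<p\leq|A|^n$, then \eqref{basis} requires $2Nh^n+1\geq p$, and so $N\geq2^{n-2}$. Thus one cannot go below the base $3$ in general, or below the base $2$ for large sets. We reach both limits at the price of a logarithmic factor. Put
$$\beta_m=\sqrt8\quad(4\leq m\leq9),\qquad
\beta_m=\frac{2\sqrt m}{\sqrt m-1}\quad(m\geq10).$$
Then $2<\beta_m<2.93$, and $\beta_m\to2$ as $m\to\infty$.

\begin{theorem}\label{th2}
For every $\ve>0$ there is $C(\ve)$ such that \eqref{basis} holds whenever $|A|=m\geq4$, $m^n\geq p$ and
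$$N\geq C(\ve)(\beta_m+\ve)^n(\log p)^3.$$
\end{theorem}

\begin{corollary}\label{cor1}
There is an absolute constant $C$ such that, if $n\geq C\log\log p$ and $|A|\geq p^{1/n}$, then \eqref{basis} holds with $N=(3^n-1)/2$.
\end{corollary}

Indeed, for $|A|=2$ and $|A|=3$ inequality \eqref{CD} allows $N=p-1<2^n$ and $N=(p-1)/2\leq(3^n-1)/2$ respectively. For $|A|\geq4$ we apply Theorem \ref{th2} with $\ve=0.02$. The first example shows that the corollary is asymptotically sharp, including the factor $1/2$.

Theorem \ref{th2} is deduced from the following dual statement, which has no logarithmic loss.

\begin{theorem}\label{th3}
For every $\ve>0$ there is $c(\ve)>0$ such that, if $|A|=m\geq4$, $m^n\geq p$ and $\theta\in\zp\setminus\{0\}$, then
$$\max_{w\in A^n-A^n}\|\theta w\|\geq c(\ve)(\beta_m+\ve)^{-n}.$$
\end{theorem}

We expect that $N=O(3^n)$ suffices with no restriction on $p$, but we do not prove this. When $n$ is fixed and $p\to\infty$, our best bound is that of Theorem \ref{th1}.

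Sections \ref{sec2} and \ref{sec3} prepare the proof of Theorem \ref{th1}, which is given in Section \ref{sec4}. Sections \ref{sec5}--\ref{sec7} contain the lemmata for Theorems \ref{th2} and \ref{th3}, and these theorems are proved in Section \ref{sec8}. From now on $m=|A|\geq2$, and $a_0$ is a fixed nonzero element of $A$. Note that $|NA^k|$ is nondecreasing in both $N$ and $k$.

\section{On sums of dilates}\label{sec2}

This section collects what we need from \cite{GK}.

\begin{lemma}[\cite{GK}, Lemma 2.2]\label{sixteen}
If $X,Y\subset\zp$ and $|X||Y|>p$, then every element of $\zp$ is a sum of $16$ products $xy$ with $x\in X$, $y\in Y$.
\end{lemma}

The next two lemmata restate the growth argument of \cite{GK}, which goes back to \cite{BKT} and \cite{TV}. We include proofs because we need the shape of the resulting sets.

\begin{lemma}\label{step}
Let $X\subset\zp$ be nonempty and $\gamma\neq0$. There are $d\in(A-A)\setminus\{0\}$ and $c\in X-X+\{0,\gamma d\}$ such that
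$$\frac1{|d*X+c*A|}\leq\frac1{m|X|}+\frac1p.$$
\end{lemma}
{\bf The proof of Lemma \ref{step}.}
Let $Q$ be the set of quotients $(x-x')/d$ with $x,x'\in X$ and $0\neq d\in A-A$. If $Q\neq\zp$, choose $\xi=(x-x')/d\in Q$ with $\xi+\gamma\notin Q$. Then $|X+(\xi+\gamma)*A|=m|X|$, and we take $c=(\xi+\gamma)d$.

Suppose that $Q=\zp$. By averaging over $\xi$, we find $\xi$ for which the equation $x+\xi a=x'+\xi a'$ has at most $m|X|+m^2|X|^2/p$ solutions. The Cauchy--Schwarz inequality gives the required bound for $X+\xi*A$. It remains to write $\xi=c/d$ with $c\in X-X$.

\medskip
Denote
$$D_k(K)=KA^k-KA^k,\qquad K_k=(4^k-1)/3,$$
so that $K_{k+j}=4^jK_k+K_j$.

\begin{lemma}\label{iterate}
Let $k,K\geq1$, $j\geq0$, $K'=4^jK+K_j$, and let $X\subset D_k(K)$ be nonempty. There is a set
$$Z=\Delta*X+c_1*A+\dots+c_j*A\subset D_{k+j}(K')
\quad\text{with}\quad\frac1{|Z|}\leq\frac1{m^j|X|}+\frac2p.$$
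Here $\Delta$ is a product of $j$ elements of $A-A$, and $c_i\in D_{k+j-1}(M_i)$ with $\sum M_i\leq K'$.
\end{lemma}
{\bf The proof of Lemma \ref{iterate}.}
For $j=0$ take $Z=X$. To pass from $j$ to $j+1$, apply Lemma \ref{step} to $Z$ with $\gamma=a_0^{k+j-1}$. Then $c\in D_{k+j}(2K'+1)$ and $d*Z+c*A\subset D_{k+j+1}(4K'+1)$. Multiplication by $d$ doubles each $M_i$, so the new sum of the $M_i$ is at most $4K'+1$. The estimate for the size is preserved because $m\geq2$.

\medskip
Starting from $X=A-a_0\subset D_1(1)$, we obtain
\begin{equation}\label{diff}
|D_k(K_k)|\geq\tfrac13\min(m^k,p).
\end{equation}

\section{Changing signs by the Ruzsa triangle inequality}\label{sec3}

The parameter $\ve$ in \eqref{GKbound} is spent on the minus signs in \eqref{diff}. We shall show that these signs cost only a bounded power of a quantity $L$, and that a factor $L$ can be regained by further additions.

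We use Ruzsa's inequality (\cite{TV}, Lemma 2.6) in the form
$$|U||V-W|\leq|U+V||U+W|.$$
For nonempty sets and any $\lambda\in\zp$ it gives
\begin{equation}\label{flip}
|V-\lambda*W|\leq\frac{|U+W|}{|U|}\,|V+\lambda*U|.
\end{equation}
Taking $V=W$ and $U=(j-1)W$ and using induction, one also gets, as in \cite{GK},
\begin{equation}\label{halve}
|jW|\geq|W|^{2^{1-j}}|W-W|^{1-2^{1-j}}.
\end{equation}

Fix $n\geq2$ and put
\begin{equation}\label{defL}
L=\max_{1\leq i\leq n-1}\frac{|7K_iA^i|}{m^i},\qquad t=\min(L,m).
\end{equation}
The term $i=1$ shows that $L\geq|2A|/|A|\geq1$.

\begin{lemma}\label{positive}
If $1\leq k\leq n$ and $m^k\leq p$, then $|3K_kA^k|\geq m^k/(25t^7)$.
\end{lemma}
{\bf The proof of Lemma \ref{positive}.}
Denote $u_k=m^k/|3K_kA^k|$. First, $|K_kA^k|\geq m^{k-2}/3$. This is clear for $k=1$, and by \eqref{diff} and \eqref{halve} it passes from $k$ to $k+1$:
$$|K_{k+1}A^{k+1}|\geq|2K_kA^k|\geq(m^{k-2}/3)^{1/2}(m^k/3)^{1/2}.$$
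Hence $u_k\leq3m^2$, and it remains to prove that $u_k\leq25L^7$.

Suppose that a sum of sets has a summand $c*A$, where $c=c^+-c^-$ and $c^\pm\in MA^{l-1}$. This summand lies in $c^+*A-c^-*A$. By \eqref{flip} with $U=W=A$, replacing it by
\begin{equation}\label{replace}
c^+*A+c^-*A\subset2MA^l
\end{equation}
reduces the size of the whole sum by a factor of at most $L$.

We have $u_1\leq1$. For $k=2,3$ apply Lemma \ref{iterate} to $X=A-a_0$ with $j=k-1$. We get a translate of a sum of $k$ dilates of $A$, of size at least $m^k/3$. After $k$ replacements \eqref{replace}, the sum lies in $MA^k$ with $M\leq2^{k-1}+2K_k\leq3K_k$. Thus $u_k\leq3L^3$.

Now let $k+3\leq n$ and $m^{k+3}\leq p$. Put $P=K_kA^k$ and apply Lemma \ref{iterate} to $X=P-P$ with $j=3$. By \eqref{diff}, $|Z|\geq m^{k+3}/5$. Writing $\Delta=\Delta^+-\Delta^-$ with $\Delta^\pm\in4A^3$, we have
$$Z\subset\Delta^+*P+\Delta^-*P-\Delta^+*P-\Delta^-*P+c_1*A+c_2*A+c_3*A.$$
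Since $|7P|/|3P|\leq Lu_k$, there is $i\in\{3,4,5,6\}$ with
$$|(i+1)P|/|iP|\leq(Lu_k)^{1/4}.$$
Using \eqref{flip} with $U=iP$ and $W=P$, we replace the two summands $-\Delta^\pm*P$ by $\Delta^\pm*(iP)$. We treat the last three summands by \eqref{replace}. The resulting set lies in $MA^{k+3}$, where
$$M\leq4K_k(2+2i)+2K_{k+3}\leq56K_k+2K_{k+3}\leq3K_{k+3}.$$
Therefore
$$u_{k+3}\leq5L^3(Lu_k)^{1/2},$$
and $u_k\leq25L^7$ implies $u_{k+3}\leq25L^7$.

\section{The proof of Theorem \ref{th1}}\label{sec4}

The cases $|A|\leq1$ and $n=1$ are trivial. Decreasing $n$ if necessary, we may assume that $n\geq2$ and $m^{n-1}<p$. In this section the implied constants are absolute.

Put $W_k=7K_kA^k$, and let $i$ give the maximum in \eqref{defL}. A translate of $W_i$ lies in $D_i(7K_i)$ and has $Lm^i$ elements. Applying Lemma \ref{iterate} to it, we get
$$|W_k-W_k|\geq\tfrac13\min(tm^k,p)\qquad(k=n-1,n).$$
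If moreover $m^k\leq p$, then Lemma \ref{positive} and \eqref{halve} give
\begin{equation}\label{five}
|5W_k|\gg(t^{-7}m^k)^{1/16}\min(tm^k,p)^{15/16}.
\end{equation}

Case 1. $t^{1/2}m^n\leq p$. Taking $k=n$ in \eqref{five}, we obtain
$$|5W_n|\gg t^{-7/16+15/32}m^n\geq m^n.$$
By \eqref{CD}, a sum of boundedly many copies of $W_n$ has at least $m^n$ elements.

Case 2. $t^{1/2}m^n>p$. We take $k=n-1$ in \eqref{five}. If $tm^{n-1}\leq p$, the right-hand side equals $t^{1/2}m^{n-1}>p/m$. Otherwise it is at least $pt^{-1/2}\geq p/m$. By \eqref{CD}, there is an absolute constant $r$ such that $|rW_{n-1}||A|>p$. Lemma \ref{sixteen} now gives \eqref{basis} with $N=112rK_{n-1}$.

In both cases the number of summands is $O(4^n)$, and the theorem is proved.

\section{Bohr sets and their lattices}\label{sec5}

The factor $(\log p)^3$ in Theorem \ref{th2} comes only from the following standard argument.

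\begin{lemma}\label{transfer}
Let $\eta>0$, and suppose that for every $\theta\neq0$ there is $w\in A^n-A^n$ with $\|\theta w\|\geq\eta$. Then \eqref{basis} holds for some $N\ll(\log p)^3/\eta$.
\end{lemma}
{\bf The proof of Lemma \ref{transfer}.}
Take a maximal family $w_1,\dots,w_r\in A^n-A^n$ with distinct subset sums. Then $r\leq\log_2p$, and every element of $A^n-A^n$ is a combination of the $w_i$ with coefficients $0,\pm1$. So for each $\theta\neq0$ some $\|\theta w_i\|$ is at least $\eta/r$.

Put $H=\lceil r/\eta\rceil$ and $s=\lceil\log_2p\rceil$. Consider $\sum_{i\leq r}\sum_{l\leq s}h_{il}w_i$, where the $h_{il}$ are independent and uniform on $\{0,\dots,H-1\}$. Each nontrivial Fourier coefficient of its distribution has modulus at most $(2H\eta/r)^{-s}\leq1/p$. Hence the sum takes every value in $\zp$. If $w_i=u_i-v_i$ with $u_i,v_i\in A^n$, then $h_{il}w_i+Hv_i\in HA^n$. Thus \eqref{basis} holds with $N=rsH$.

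\medskip
We now fix notation for the proof of Theorem \ref{th3}. Let $m\geq4$, $m^n\geq p$, $\theta\neq0$ and $0<\ve\leq1$. Put
$$\eta=\max_{w\in A^n-A^n}\|\theta w\|\geq\frac1p,\qquad
\beta=\beta_m+\ve,\qquad J=\lceil(1+\ve)^n\rceil.$$
For $0\leq k\leq n-1$ define
$$B_k(\rho)=\{x\in\zp:\|xu\|\leq\rho\text{ for all }u\in A^k\},$$
$$\rho_k=\frac{5\eta}{\ve}\beta^{n-1-k},\qquad\gamma_k=\theta a_0^{n-1-k}.$$
By the definition of $\eta$,
\begin{equation}\label{gamma}
\gamma_k*(A-A)\subset B_k(\eta),\qquad\text{so}\quad|B_k(\eta)|\geq m.
\end{equation}
We shall derive a contradiction from the assumption
\begin{equation}\label{small}
J\rho_0\leq c_0,
\end{equation}
where $c_0>0$ is sufficiently small in terms of $\ve$.

For $x\in B_k(\rho_k)$ define $f_x\in\mathbb{R}^{A^k}$ by $f_x(u)\equiv xu/p\pmod1$ and $|f_x(u)|\leq\rho_k$. These vectors generate a lattice $\Lambda_k\subset p^{-1}\mathbb{Z}^{A^k}$. Let $E_k$ be its real span, $r_k\geq1$ its rank, and $\Omega_k$ the unit ball of the maximum norm in $E_k$. For each $f\in\Lambda_k$ there is a unique $\varphi(f)\in\zp$ with $f(u)\equiv\varphi(f)u/p\pmod1$ for all $u$. Since $\rho_k<1/2$, the homomorphism $\varphi$ maps $\Lambda_k\cap\rho\Omega_k$ bijectively onto $B_k(\rho)$ for every $\rho\leq\rho_k$.

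For $a\in A$ put $(T_af)(u)=f(au)$, $u\in A^{k-1}$. The maps $T_a$ commute, and for $k\geq1$
\begin{equation}\label{Ta}
T_a\Lambda_k\subset\Lambda_{k-1},\qquad T_a\Omega_k\subset\Omega_{k-1},\qquad
\varphi(T_af)=a\varphi(f).
\end{equation}

\section{Lattices of large rank}\label{sec6}

The four summands in Lemma \ref{step} multiply a maximum norm by $4$, but on average they multiply a quadratic mean only by $2$. Exploiting this loses a constant factor in size at each step. One lattice of large rank will compensate for all these losses.

For a probability measure $\mu$ on $A^k$ put
$$\|x\|_\mu=\frac1{2\pi}\Big(\sum_u\mu(u)\,|\exp(2\pi ixu/p)-1|^2\Big)^{1/2}.$$
For every $u\in A^k$ we have $\frac12\mu(u)^{1/2}\|xu\|\leq\|x\|_\mu\leq\max_{v\in A^k}\|xv\|$. The number $\|x-y\|_\mu$ is the distance between two vectors of $L^2(\mu)$ attached to $x$ and $y$. So it satisfies the triangle inequality, and
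\begin{equation}\label{iid}
\E\|x-x'\|_\mu^2\leq2\E\|x\|_\mu^2
\end{equation}
if $x,x'$ are independent and identically distributed. The same then holds if they are so conditionally on a third variable. From $(1-\cos s)(1-\cos s')\geq0$ we also get
\begin{equation}\label{parall}
\|x+y\|_\mu^2+\|x-y\|_\mu^2\leq2\|x\|_\mu^2+2\|y\|_\mu^2.
\end{equation}

Let $V_k(\rho)$ be the minimum of $|\{x:\|x\|_\mu\leq\rho\}|$ over all probability measures $\mu$ on $A^k$. Using the point mass at $a_0^k$ for the upper bound, we have
\begin{equation}\label{Vbounds}
|B_k(\rho)|\leq V_k(\rho)\leq5\rho p\qquad(\rho\geq1/p).
\end{equation}

\begin{lemma}\label{quadratic}
There is $c_1=c_1(\ve)\in(0,1)$ such that for $1\leq k\leq n-1$ and $\rho\geq4\eta/\ve$
$$V_{k-1}((2+\ve)\rho)\geq c_1\min(mV_k(\rho),p).$$
\end{lemma}
{\bf The proof of Lemma \ref{quadratic}.}
Fix $\mu$ on $A^{k-1}$ and put $S=\{z:\|z\|_\mu\leq(2+\ve)\rho\}$. Let $Y_0=A\setminus\{0\}$. Let $\mu'$ be the distribution of $yu$, where $y$ is uniform on $Y_0$ and $u$ is independent of $y$ with distribution $\mu$. Choose $X_0\subset\{x:\|x\|_{\mu'}\leq\rho\}$ of size $\min(V_k(\rho),\lfloor(p-1)/|Y_0|\rfloor)$. Then
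$$\tfrac13\min(mV_k(\rho),p)\leq|X_0||Y_0|<p,$$
and the mean of $\|xy\|_\mu^2$ over $X_0\times Y_0$ is at most $\rho^2$.

Put $\rho'=(1+\ve/4)\rho$, and choose $X\subset X_0$, $Y\subset Y_0$ maximizing
$$\sum_{x\in X}\sum_{y\in Y}\big(\rho'^2-\|xy\|_\mu^2\big).$$
Comparison with $X_0\times Y_0$ gives $|X||Y|\geq(1-\rho^2/\rho'^2)|X_0||Y_0|$. By maximality, no row or column has negative sum, that is,
\begin{equation}\label{rows}
\E_{y\in Y}\|xy\|_\mu^2\leq\rho'^2\quad(x\in X),\qquad
\E_{x\in X}\|xy\|_\mu^2\leq\rho'^2\quad(y\in Y).
\end{equation}
Put
$$\kappa=1-\Big(\frac{2+3\ve/4}{2+\ve}\Big)^2,\qquad\delta=\kappa/6.$$
It is enough to prove that $|S|>\kappa\delta|X||Y|/2$. Suppose the contrary.

Call $\xi\in\zp$ \emph{narrow} if signs $s(x,y)=\pm1$ can be chosen so that the function $z(x,y)=s(x,y)x+\xi y$ takes at most $\delta|X||Y|$ values on $X\times Y$. For any $y\in Y$, by \eqref{rows} and Markov's inequality, at least $\kappa|X|$ elements of $y*X$ lie in $S$. So $|X|\leq\delta|X||Y|$, and $0$ is narrow.

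We claim that if $\xi$ is narrow, then so is $\xi+\gamma_k$. Choose $(x_1,y_1)$ uniformly in $X\times Y$, and then $(x_2,y_2)$ uniformly among the pairs with the same value of $z$. Let $s_1,s_2$ be the corresponding signs, and put $d=y_1-y_2$. Then $\xi d=s_2x_2-s_1x_1$. The values of $z$ and $y$ determine $x$ up to sign, so $\PP(d=0)\leq2\delta$.

Fix $(x,y)\in X\times Y$. By \eqref{iid} and \eqref{rows},
$$\E\|dx\|_\mu^2\leq2\rho'^2,\qquad\E\|\xi dy\|_\mu^2\leq2\rho'^2.$$
By \eqref{parall}, there is a sign $s'$ with $\E\|d(s'x+\xi y)\|_\mu^2\leq4\rho'^2$. Also $\|\gamma_kdy\|_\mu\leq\eta$ by \eqref{gamma}. Thus $z'=s'x+(\xi+\gamma_k)y$ satisfies
$$\big(\E\|dz'\|_\mu^2\big)^{1/2}\leq2\rho'+\eta\leq(2+3\ve/4)\rho.$$
By Markov's inequality,
$$\PP(d\neq0,\ dz'\in S)\geq\kappa-2\delta\geq\kappa/2.$$
The sum of the left-hand side over all $z'\in\zp$ is at most $|S|$. So at most $2|S|/\kappa\leq\delta|X||Y|$ values $z'$ occur, which proves the claim.

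It follows that every $\xi\in\zp$ is narrow. For each $\xi$, by the Cauchy--Schwarz inequality, the equation $z(x_1,y_1)=z(x_2,y_2)$ has at least $6|X||Y|$ solutions. At most $2|X||Y|$ of them have $y_1=y_2$. A quadruple with $y_1\neq y_2$ is a solution for at most four values of $\xi$. Hence $4p|X||Y|\leq4|X|^2|Y|^2$, contradicting $|X||Y|<p$.

\medskip
Fix an integer $R=R(\ve)\geq2$ with $c_1(1+\ve)^R\geq1$.

\begin{lemma}\label{boost}
If $r_k\geq R$, then $V_k(10R^2J\rho_k)\geq J^RV_k(\rho_k)$.
\end{lemma}
{\bf The proof of Lemma \ref{boost}.}
Take linearly independent $f_1,\dots,f_R\in\Lambda_k\cap\rho_k\Omega_k$, and choose $u_1,\dots,u_R\in A^k$ maximizing $|\det(f_i(u_j))|$. By Cramer's rule, $\|f\|_\infty\leq\sum_j|f(u_j)|$ for every $f$ in the span of the $f_i$.

For $v\in\{0,\dots,J-1\}^R$ take $f$ in this span with $f(u_j)=8R\rho_kv_j$ for all $j$. Rounding its coordinates in the basis $f_i$, we get $g_v\in\Lambda_k$ with $\|g_v-f\|_\infty\leq R\rho_k/2$. By \eqref{small}, $\|g_v\|_\infty\leq8R^2J\rho_k\leq1/4$. Put $x_v=\varphi(g_v)$. If $v\neq v'$, then $\|(x_v-x_{v'})u_j\|\geq7R\rho_k$ for some $j$.

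Given $\mu$, let $\mu'$ be the average of $\mu$ and the uniform measure on $\{u_1,\dots,u_R\}$. For $v\neq v'$ we have
$$\|x_v-x_{v'}\|_{\mu'}\geq\frac{7R\rho_k}{2\sqrt{2R}}>2\rho_k.$$
So the $J^R$ sets $x_v+\{x:\|x\|_{\mu'}\leq\rho_k\}$ are disjoint. Each has at least $V_k(\rho_k)$ elements, and all their elements $z$ satisfy $\|z\|_\mu\leq(8R^2J+\sqrt2)\rho_k$. The lemma follows.

\section{Lattices of bounded rank}\label{sec7}

In this section we assume that $r_k<R$ for all $k$. Implied constants may depend on $R$, but on nothing else. Put $b_k=|B_k(\rho_k)|$.

We can no longer afford a constant loss at every step, so we lift $A$ to a number field. Lattices and algebraic numbers have been used in Waring's problem modulo $p$, that is, for subgroups; see \cite{Kon,CCP}. The idea of applying the box principle at a single archimedean place is borrowed from \cite{LM}.

\begin{lemma}\label{count}
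For $0\leq k\leq n-1$ we have $b_k\asymp\vol(\rho_k\Omega_k)/\det\Lambda_k$. For $k\geq1$ we have $b_{k-1}\gg mb_k$.
\end{lemma}
{\bf The proof of Lemma \ref{count}.}
The lattice $\Lambda_k$ is generated by vectors from $\rho_k\Omega_k$, so it has a fundamental domain inside $R\rho_k\Omega_k$. Hence $b_k\det\Lambda_k\leq\vol((R+1)\rho_k\Omega_k)$. On the other hand, some translate of $(\rho_k/10)\Omega_k$ contains at least $\vol((\rho_k/10)\Omega_k)/\det\Lambda_k$ lattice points. Subtracting one of them from all, we get
$$b_k\geq|B_k(\rho_k/5)|\gg\vol(\rho_k\Omega_k)/\det\Lambda_k\gg b_k.$$

Now apply Lemma \ref{step} with $X=B_k(\rho_k/5)$ and $\gamma=\gamma_k$. By \eqref{gamma},
$$d*X+c*A\subset B_{k-1}(4\rho_k/5+\eta)\subset B_{k-1}(\rho_{k-1}).$$
Thus $b_{k-1}\gg\min(mb_k,p)$. As $b_{k-1}\leq5c_0p$ by \eqref{Vbounds} and $c_0$ is small, the minimum is $mb_k$.

\begin{lemma}\label{inject}
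There are integers $\tau_a$ such that $T=\sum_{a\in A}\tau_aT_a$ is injective on $E_k$ for all $R\leq k\leq n-1$. In particular, $r_k\leq r_{k-1}$ for these $k$.
\end{lemma}
{\bf The proof of Lemma \ref{inject}.}
Regard the $\tau_a$ as variables and fix $k\geq R$. It suffices to show that $T$ has rank $r_k$ on $E_k$ over the field $\mathbb{R}(\tau)$, for then a suitable integer point can be chosen off finitely many hypersurfaces.

If the rank is smaller, Cramer's rule gives a nonzero polynomial $g(\tau)$ of degree less than $R$, with values in $E_k$, such that $Tg=0$. Suppose that $T^ih=0$ for a polynomial $h$ and some $1\leq i<k$. Differentiating in $\tau_a$ and applying $T$, we get
$$T^{i+1}\partial_ah=-iT_aT^ih=0.$$
After fewer than $R$ suitable differentiations of $g$ we reach a nonzero constant $f\in E_k$ with $T^kf=0$. The coefficient of $\tau_{a_1}\cdots\tau_{a_k}$ in $T^kf$ is a positive multiple of $f(a_1\cdots a_k)$. Hence $f=0$, a contradiction.

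\begin{lemma}\label{norm}
Let $F$ be a number field and let $\alpha:A\to F$ be injective. For each embedding $\sigma:F\to\mathbb{C}$ put $M_\sigma=\max_a|\sigma\alpha(a)|$. Then there is $\omega\neq0$, of the form $\alpha(a)$ or $\alpha(a)-\alpha(a')$, such that
$$\prod_\sigma\frac{\beta M_\sigma}{|\sigma\omega|}\geq m.$$
\end{lemma}
{\bf The proof of Lemma \ref{norm}.}
For any such $\omega$, every factor is at least $\beta/2\geq1$. If some $\sigma$ is real, choose a difference $\omega$ with $|\sigma\omega|\leq2M_\sigma/(m-1)$. The corresponding factor is at least $\beta(m-1)/2\geq m$.

Otherwise consider a pair of conjugate embeddings. For $m\leq8$, any $\omega=\alpha(a)\neq0$ makes their contribution at least $\beta^2\geq m$. For $m\geq9$ it suffices to show that the least distance $\lambda$ between $m$ points of the unit disc is at most $\beta_m/\sqrt m$. Comparing areas gives $m(\lambda/2)^2\leq(1+\lambda/2)^2$, which settles the case $m\geq10$. For $m=9$, cut the disc into the concentric disc of radius $0.45$ and seven equal annular sectors. These eight pieces have diameter at most $0.9$, so $\lambda\leq0.9<\sqrt8/3$.

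\begin{lemma}\label{long}
Let $R-1\leq l<k\leq n-1$, $j=k-l\geq R$ and $r_l=r_k$. Then $b_l\gg m^jb_k$.
\end{lemma}
{\bf The proof of Lemma \ref{long}.}
Put $r=r_k$. By Lemma \ref{inject}, the powers of $T$ identify $E_k$ with each of the spaces $E_i$, $l\leq i\leq k$. Under this identification $T_a$ becomes the operator $S_a=T^{-1}T_a$ on $E_k$, whatever the value of $i$. The $S_a$ commute, because $T^2S_aS_{a'}=T_aT_{a'}$, and $\sum\tau_aS_a$ is the identity. Since the $\tau_a$ are integers, all the lattices $\Lambda_i$ lie in one rational space $E=\mathbb{Q}\Lambda_k$. By \eqref{Ta},
\begin{equation}\label{Sa}
S_a\Lambda_i\subset\Lambda_{i-1},\qquad S_a\Omega_i\subset\Omega_{i-1}\qquad(l<i\leq k).
\end{equation}

Take a maximal chain $0=E^{(0)}\subsetneq\dots\subsetneq E^{(s)}=E$ of rational subspaces invariant under all $S_a$. On the irreducible quotient $E^{(h)}/E^{(h-1)}$ the operators $S_a$ generate a number field $F_h$, and the quotient has dimension one over $F_h$. Let $\alpha_h(a)\in F_h$ be the image of $S_a$. For each $h$ these images are not all zero. Below, $\sigma$ runs over the $r$ complex embeddings of the fields $F_1,\dots,F_s$. For an embedding $\sigma$ of $F_h$ we write $\sigma(a)=\sigma\alpha_h(a)$ and $M_\sigma=\max_a|\sigma(a)|$.

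We first compare the volumes. Choose $a_\sigma$ with $|\sigma(a_\sigma)|=M_\sigma$. For real $y_\sigma\in[-1,1]$, the operator $\sum_\sigma y_\sigma S_{a_\sigma}^j$ maps $\Omega_k$ into $r\Omega_l$, and its determinant is
$$\prod_\sigma\Big(\sum_{\sigma'}y_{\sigma'}\sigma(a_{\sigma'})^j\Big).$$
Choose the $y_\sigma$ independently and uniformly. Varying $y_\sigma$ alone, we see that the factor indexed by $\sigma$ has modulus less than $M_\sigma^j/(2r)$ with probability at most $1/(2r)$. So for some choice no factor is that small, and
\begin{equation}\label{volume}
\vol\Omega_l\gg\Big(\prod_\sigma M_\sigma\Big)^j\vol\Omega_k.
\end{equation}

Next we compare the lattices. Let $\Lambda_{i,h}$ be the image of $\Lambda_i\cap E^{(h)}$ in $E^{(h)}/E^{(h-1)}$. With compatible normalizations of volume, $\det\Lambda_i=\prod_h\det\Lambda_{i,h}$. For each $h$ let $\omega_h\neq0$ be of the form $\alpha_h(a)$ or $\alpha_h(a)-\alpha_h(a')$. By \eqref{Sa}, $\omega_h\Lambda_{i,h}\subset\Lambda_{i-1,h}$, whence
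$$\det\Lambda_{i-1,h}\leq|N_{F_h/\mathbb{Q}}(\omega_h)|\det\Lambda_{i,h}.$$
Together with \eqref{volume}, Lemma \ref{count} and $\rho_l=\beta^j\rho_k$, this gives
$$b_l\gg b_k\Big(\prod_{h=1}^s\ \prod_{\sigma:F_h\to\mathbb{C}}
\frac{\beta M_\sigma}{|\sigma\omega_h|}\Big)^j.$$
Every factor is at least $1$. By Lemma \ref{norm}, it remains to show that some $\alpha_h$ is injective.

Otherwise there are $a_h\neq a_h'$ with $\alpha_h(a_h)=\alpha_h(a_h')$ for each $h$. Then $\prod_h(S_{a_h}-S_{a_h'})=0$. Since $s\leq r\leq j$, the map $\prod_h(T_{a_h}-T_{a_h'})$ is defined on $\Lambda_k$ and vanishes there. Applying $\varphi$, we get $x\prod_h(a_h-a_h')=0$ for every $x\in B_k(\rho_k)$. This contradicts \eqref{gamma}.

\section{The proofs of Theorems \ref{th2} and \ref{th3}}\label{sec8}

We keep the notation of Section \ref{sec5} and show that \eqref{small} is impossible.

Case 1. $r_k\geq R$ for some $k$. By \eqref{gamma}, $V_{n-1}(\rho_{n-1})\geq m$. We apply Lemma \ref{quadratic} with the radii $\rho_i$ until we reach the index $k$. There we apply Lemma \ref{boost}, and then we continue with Lemma \ref{quadratic} and the radii $10R^2J\rho_i$ down to the index $0$. By \eqref{Vbounds}, every value of $V_i$ met on the way is at most $50R^2c_0p$, which is less than $c_1p$ for small $c_0$. So the minimum in Lemma \ref{quadratic} is never equal to $p$. It follows that
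$$c_1p>V_0(10R^2J\rho_0)\geq J^Rc_1^nm^n\geq m^n\geq p,$$
a contradiction.

Case 2. $r_k<R$ for all $k$. By Lemma \ref{inject}, the indices $R-1\leq k\leq n-1$ form fewer than $R$ intervals on which $r_k$ is constant. We cross each interval of length at least $R$ by one application of Lemma \ref{long}. There remain $O(R^2)$ steps between $n-1$ and $0$, and for these we use Lemma \ref{count}. Hence
$$b_0\gg m^{n-1}b_{n-1}\geq m^n\geq p,$$
with a constant depending only on $R$. For small $c_0$ this contradicts $b_0\leq5c_0p$.

Thus $J\rho_0>c_0$. Since $J\leq2(1+\ve)^n$ and $\beta(1+\ve)\leq\beta_m+5\ve$, we conclude that
$$\eta\geq\frac{c_0\ve}{10}(\beta_m+5\ve)^{-n}.$$
Replacing $\ve$ by $\ve/5$ proves Theorem \ref{th3}. Theorem \ref{th2} now follows from Lemma \ref{transfer}.

\end{document}
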